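\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Exponential asymptotics of Betti numbers]{Exponential asymptotics of Betti numbers of real projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bihan, the largest $i$-th Betti number of a nonsingular real hypersurface of degree $d$ in $\R P^n$ is asymptotic to $\zeta_{i,n}d^n$ as $d\to\infty$. The Smith--Thom inequality gives $\zeta_{i,n}\le 1$. We show that $\zeta_{i,n}^{1/n}$ has a limit $\rho(\alpha)$ when $n\to\infty$ and $i/n\to\alpha\in(0,1)$, and that $\rho(\alpha)=1$ for $\frac16\le\alpha\le\frac56$. Thus, on the middle two thirds of the indices, each individual Betti number can reach the exponential growth rate of the total Betti number of the complexification. The same holds for double covers of projective space. The proof applies the doubling construction to critical points instead of homology classes.
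\end{abstract}

\maketitle

\specialsection*{Introduction}

Let $X_d^n\subset\C P^n$ be a nonsingular hypersurface given by a real form of degree $d$, and let $\R X_d^n\subset\R P^n$ be its set of real points. One part of Hilbert's sixteenth problem asks how large each Betti number $b_i(\R X_d^n)$ can be (homology is taken with coefficients in $\Z/2$). The same question arises for the real double covers $Y_{2k}^n$ of $\C P^n$ branched along such a hypersurface of degree $2k$. Bihan \cite[Proposition 3.1]{Bi} proved that the limits
$$
\zeta_{i,n}=\lim_{d\to\infty}\frac{\max b_i(\R X_d^n)}{d^n},\qquad
\delta_{i,n}=\lim_{k\to\infty}\frac{\max b_i(\R Y_{2k}^n)}{k^n}
$$
exist. The Smith--Thom inequality bounds the total Betti number of a real variety by that of its complexification, and gives
$$
\zeta_{i,n}\le1,\qquad 2^{-n}\delta_{i,n}\le1 .
$$

Bihan's lower bounds come from \emph{doubled hypersurfaces} $\{g^2+\epsilon h=0\}$, where $\deg h=2\deg g$ and $\epsilon$ is small. He expresses all their Betti numbers through those of varieties of lower dimension. He deduces recursive bounds for $\zeta_{0,n}$ and $\delta_{0,n}$, the explicit bound $\zeta_{0,n}\ge2^{1-n}$, and bounds for surfaces, which Brugall\'e \cite{Br} raised to $\zeta_{0,3}\ge\frac38$ and $\zeta_{1,3}\ge\frac34$.

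For general $i$, Itenberg and Viro \cite{IV} showed that $\zeta_{i,n}$ is at least the leading coefficient of the Hodge number $h^{i,n-1-i}(X_d^n)$. Primitive patchworking cannot do better \cite{IV,RS}. This coefficient is the probability that a sum of $n$ independent uniform variables in $[0,1]$ lies in $[i,i+1]$, so it is exponentially small in $n$ when $i/n$ stays away from $\frac12$. Arnal \cite{Ar} exceeded it for all $n\ge3$ and $0\le i<n$. He also obtained better lower bounds of order $n^{-1/2}$ for $i=n/2+O(\sqrt n)$. For $i/n\to\alpha\neq\frac12$, the estimates stated in these papers do not determine the exponential order of $\zeta_{i,n}$.

We show (Proposition \ref{limit}) that
$$
\rho(\alpha)=\lim_{n\to\infty,\ i/n\to\alpha}\zeta_{i,n}^{1/n}
$$
exists for $0<\alpha<1$. Our main result (Theorem \ref{main}) is that $\rho=1$ on $[\frac16,\frac56]$. More precisely,
$$
\zeta_{i,n}=e^{-o(n)},\qquad \delta_{i,n}=2^ne^{-o(n)}\qquad\text{uniformly for }\ \frac n6\le i\le\frac{5n}6 .
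$$
In this range the Smith--Thom bound is therefore sharp on the exponential scale for each Betti number separately. Outside it we only obtain the lower bound $\rho(\alpha)=\rho(1-\alpha)\ge(4/5)^{1-6\alpha}$ for $\alpha\le\frac16$ (Theorem \ref{outside}).

The idea is the following. A doubled hypersurface is assembled from products of lower-dimensional varieties. By Poincar\'e duality the homology of each factor is centred in its middle degree, and this keeps the typical homology class away from small degrees. The indices of the critical points of a function on a factor have no such symmetry. We therefore run the construction with critical points, using factors whose critical points have small index. We return to homology only at the end, at a cost which is subexponential in $n$.

The relative position of $g$ and $h$, and the independent choice of polynomials on different faces, are taken from \cite{Bi}. The decomposition into layers follows \cite{IV,Ar}. The gluing of critical points by Viro's method \cite{Vi} is due to Shustin \cite{Sh}, see also \cite{IS}. Sums of polynomials in separate variables and Chebyshev substitutions go back to Chmutov's nodal hypersurfaces, see \cite{AGV}.

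Section 1 gives the version of Viro's method that we need. Section 2 contains the constructions, and Section 3 applies them to Betti numbers.

\section{Viro's method}

\subsection{Critical points and profiles}

All polynomials are real, and \emph{critical point} means real nondegenerate critical point. A critical point of a \emph{pair} $(g,\psi)$ is a point where $g=0$ and $dg\ne0$, and which is a critical point of $\psi|_{\{g=0\}}$. Its index is that of this restriction. In one variable it is a simple root of $g$, and has index $0$. Both kinds of critical points persist, with their indices, under $C^2$-small perturbations.

The \emph{index polynomial} of a finite set of critical points is the sum of $t^{\,\mathrm{index}}$ over the set. Let $P(t)$ be a polynomial with nonnegative coefficients and $P(1)=1$.
\begin{itemize}
\item $P$ is a \emph{function profile} in $n$ variables if there are polynomials $f_d$ in $n$ variables, with $\deg f_d\le d$, and finite sets of critical points of $f_d$ with index polynomials $d^n(P+o(1))$ as $d\to\infty$.
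\item $P$ is a \emph{hypersurface profile} in $n$ variables if the same holds for pairs $(g_d,\psi_d)$ with $\deg g_d\le d$ and $\deg\psi_d\le3$.
\end{itemize}
The chosen critical points are called \emph{marked}. Their mean index tends to $P'(1)$.

We write $T_d$ for the Chebyshev polynomial, $T_d(\cos\theta)=\cos d\theta$. Its roots and its critical points show that, in one variable, $H_1=1$ is a hypersurface profile and $F_1=(1+t)/2$ is a function profile. We put $F_0=1$, which corresponds to the zero function on a point.

\subsection{Viro's method for critical points}

A \emph{Viro polynomial} $f_s(x)$ is a finite sum of terms $c\,s^\nu x^v$, with $c,\nu\in\R$ and $v\in\Z_{\ge0}^n$, where $s>0$ is a parameter. For $\xi\in\R^n$ write $s^\xi x=(s^{\xi_1}x_1,\dots,s^{\xi_n}x_n)$. The \emph{initial form} $f^\xi$ is the coefficient of the lowest power of $s$ in $f_s(s^\xi x)$. Initial forms are multiplicative. For a polynomial $f$ and $\lambda\in\R^n$ put
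$$
L_\lambda f=\log|f|-\sum_i\lambda_i\log|x_i| .
$$

\begin{lem}\label{glue}
For finitely many vectors $\xi$, choose finitely many critical points of $f^\xi$ in $(\R^*)^n$. For small $s$ they give pairwise distinct critical points of $f_s$, with the same indices and in the same orthants. The same holds for the pairs $(f^\xi,h^\xi)$ and $(f_s,h_s)$, and for the functions $L_\lambda f^\xi$ and $L_\lambda f_s$.
\end{lem}

\begin{proof}
After division by a power of $s$, the polynomial $f_s(s^\xi x)$ tends to $f^\xi$, and similarly for $h$. So a chosen point $x$ gives a critical point $s^\xi(x+o(1))$ of the same index. As $x\in(\R^*)^n$, these points are distinct for small $s$.
\end{proof}

The next lemma is the two-dimensional case of the index rule of \cite{Sh,IS}. A lattice triangle is \emph{primitive} if it has area $\frac12$.

\begin{lem}\label{triangle}
Let $f=\sum_{a=0}^2c_ax^{v_a}$, where the $c_a$ are nonzero and the $v_a$ are the vertices of a primitive triangle. Suppose that the barycentric coordinates $\beta_a$ of $\lambda\in\R^2$ are all nonzero. Then $L_\lambda f$ has a critical point in $(\R^*)^2$ at which $c_ax^{v_a}=\beta_af(x)$ for all $a$. Its index is the number of negative $\beta_a$.
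\end{lem}

\begin{proof}
By primitivity, the equations $c_ax^{v_a-v_0}/c_0=\beta_a/\beta_0$, $a=1,2$, have a solution in $(\R^*)^2$. There $c_ax^{v_a}=\beta_af$. In the coordinates $\log|x_i|$, the gradient at this point is $\sum\beta_av_a-\lambda=0$ and the Hessian is $u\mapsto\sum\beta_a\langle v_a-\lambda,u\rangle^2$. This is isomorphic to the restriction of the form $\sum\beta_ay_a^2$ to the plane $\sum\beta_ay_a=0$. That plane is the orthogonal complement of $(1,1,1)$, on which the form takes the value $1>0$.
\end{proof}

\subsection{Polynomials with prescribed faces}\label{faces}

We work with variables $x_1,\dots,x_m$ and put $x_0=1$. Consider a family of intervals $I\subset\{0,\dots,m\}$, each of the form $[0,l]$ or $[l,m]$. For each $I=[a,b]$ in the family, let $p_I$ be a nonzero polynomial in $b-a$ variables of degree at most $e-|I|$. Put
$$
\widehat p_I=x_a^{\,e-|I|}\Bigl(\prod_{i\in I}x_i\Bigr)\,p_I\Bigl(\frac{x_{a+1}}{x_a},\dots,\frac{x_b}{x_a}\Bigr),
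\qquad G_s=\sum_Is^{-|I|/(m+2)}\,\widehat p_I .
$$
We call $G_s$ the \emph{polynomial of degree $e$ with pieces $p_I$}; its degree in $x$ is at most $e$. Define vectors of $\Z^m$ by
$$
\omega=(1,2,\dots,m),\qquad \xi_l=(\max(0,i-l))_{1\le i\le m}\quad(0\le l\le m).
$$

\begin{lem}\label{face}
If $[0,l]$ is in the family, then $G^{\xi_l}=\widehat p_{[0,l]}$. If $[l,m]$ is in the family, then $G^{\xi_l-\omega}=\widehat p_{[l,m]}$.
\end{lem}

\begin{proof}
Regard each $\widehat p_I$ as a form of degree $e$ in the $x_i$, $i\in I$, and give $x_0$ the weight $0$. The weights of $x_0,\dots,x_m$ are integers. They attain their minimum $c$ exactly on $J=[0,l]$ in the first case, and exactly on $J=[l,m]$ in the second. For $I\subset J$, the terms of the summand $I$ acquire the exponent $ce-|I|/(m+2)$ in $s$. For $I\not\subset J$ their exponents are at least $ce+1-|I|/(m+2)>ce$. The minimum is attained exactly for $I=J$.
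\end{proof}

For given $l$ we use the coordinates
$$
x'=(x_1,\dots,x_l),\qquad x''=(x_{l+1}/x_l,\dots,x_m/x_l)
$$
on $(\R^*)^m$. Up to Laurent monomial factors, the two initial forms above are $p_{[0,l]}(x')$ and $p_{[l,m]}(x'')$.

\begin{rem}\label{shrink}
Monomial factors can be removed by \emph{shrinking}. For a polynomial $p$ and $\eta>0$, put $p^\eta(y)=p((y-\mathbf 1)/\eta)$, where $\mathbf 1=(1,\dots,1)$. This does not change the degree. In the coordinates $u=(y-\mathbf 1)/\eta$, the polynomial $p^\eta$ is $p(u)$, and every fixed Laurent monomial in $y$ tends to $1$ in $C^2$ on compact sets as $\eta\to0$. So, when the pieces are shrunk with $\eta$ small, any finite set of critical points found by ignoring the monomial factors in $(x',x'')$ persists. It does so near $(x',x'')=\mathbf 1$, with the same indices.
\end{rem}

\section{Construction}

In each proof below the degree is fixed first. Then $C>0$ is chosen larger than the absolute values of all marked critical values involved. Next $\eta$ is chosen small, and then $s$.

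We start with Bihan's construction, applied to critical points.

\begin{prop}\label{double}
Let $n\ge2$. For $1\le l<n$, let $F_l$ be a function profile and $H_l$ a hypersurface profile in $l$ variables. Then
\begin{equation}\label{recF}
F_n=\sum_{l=1}^{n-1}2^{-l}H_lF_{n-l}+2^{1-n}\Bigl(\frac{1+t}2\Bigr)^n
\end{equation}
is a function profile in $n$ variables.
\end{prop}

\begin{proof}
Let $k=\lfloor d/2\rfloor$ and $e=k-n-1$. For $1\le l<n$, take the pair $(g_l,\psi_l)$ of degree $e$ in a sequence realizing $H_l$, and the polynomial $p_l$ of degree $2k-2n-4$ in a sequence realizing $F_l$. Put $p_0=0$ and
$$
g_n=T_e(x_n)+\frac1n\sum_{i<n}T_e(x_i),\qquad\psi_n=x_n .
$$
Let $x_1,\dots,x_{n-1}$ be critical points of $T_e$. Then $g_n$ has $e$ simple real roots in $x_n$, and they are critical points of the pair $(g_n,\psi_n)$. The Hessian is diagonal, with entries $-T_e''(x_i)/(nT_e'(x_n))$. We mark these points. Their index polynomial is $k^n(F^{n-1}+o(1))$, where $F=(1+t)/2$. If instead $x_n$ is also a critical point of $T_e$, then $g_n$ is nonzero and has the sign of $T_e(x_n)$. We get critical points of $g_n^2$ which are maxima in the direction $x_n$, with index polynomial $k^n(tF^{n-1}+o(1))$.

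Apply Section \ref{faces} with $m=n$ and $1\le l\le n$ to define
\begin{itemize}
\item $G_s$ of degree $k$, with pieces $g_l^\eta$ on $[0,l]$;
\item $\Psi_s$ of degree $n+4$, with pieces $C+\psi_l^\eta$ on $[0,l]$;
\item $E_s$ of degree $2k-n-4$, with pieces $C+p_{n-l}^\eta$ on $[l,n]$.
\end{itemize}
Put $h_s(x)=\Psi_s(x)E_s(s^{-\omega}x)$. By Lemma \ref{face}, up to monomial factors,
$$
G^{\xi_l}=g_l^\eta(x'),\qquad h^{\xi_l}=\bigl(C+\psi_l^\eta(x')\bigr)\bigl(C+p_{n-l}^\eta(x'')\bigr).
$$
By Remark \ref{shrink}, a marked point of $(g_l,\psi_l)$ and a marked point of $p_{n-l}$ give a critical point of this pair, and the indices add. Lemma \ref{glue} now yields critical points of $(G_s,h_s)$ with index polynomial
$$
\sum_{l=1}^{n-1}k^l(2k)^{n-l}H_lF_{n-l}+k^nF^{n-1}+o(k^n).
$$
Applied to $G_s^2$ and $\xi_n$, it also yields critical points of $G_s^2$ outside $\{G_s=0\}$, with index polynomial $k^n(tF^{n-1}+o(1))$.

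Fix $s$, and let $f=G_s^2+\epsilon h_s$ with $\epsilon>0$ small. Then $\deg f\le d$, and the points of the second kind persist. Near a point of the first kind, use coordinates $(v,u)$ with $v=G_s$. The equation $\partial f/\partial v=0$ has a solution $v=v(u)=O(\epsilon)$, along which $\partial^2f/\partial v^2>0$ and $f=\epsilon(h_s(0,u)+O(\epsilon))$ in $C^2$. So $f$ has a nearby critical point of the same index. Adding the two index polynomials and dividing by $(2k)^n$ gives \eqref{recF}.
\end{proof}

In the other direction, we build hypersurfaces from functions. Each polynomial in the construction may be used by two adjacent sheets of the hypersurface. The signs are chosen so that its indices are reversed on neither sheet.

\begin{prop}\label{layers}
Let $n\ge2$, and let $F_l$ be a function profile in $l$ variables for $1\le l<n$. Then
\begin{equation}\label{recH}
H_n=\frac1n\sum_{l=0}^{n-1}F_lF_{n-1-l}
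\end{equation}
is a hypersurface profile in $n$ variables.
\end{prop}

\begin{proof}
Put $m=n-1$ and use variables $(x_1,\dots,x_m,w)$. For $0\le j\le d-n$, let $G_{j,s}(x)$ be a polynomial of degree $d-j$ with pieces, to be chosen below, on all the intervals $[0,l]$ and $[l,m]$. Put
\begin{equation}\label{layered}
g_s=\sum_{j=0}^{d-n}s^{Kj^2}w^j\,G_{j,s}(s^{-j\omega}x).
\end{equation}
Let $0\le j<d-n$ and $0\le l\le m$, and give $x$ the weight $j\omega+\xi_l$. The lowest exponent of $s$ in the coefficient of $w^i$ is $Ki^2$ plus a number independent of $K$. We take $K$ so large that this is a strictly convex sequence in $i$, for all $(j,l)$. There is then a weight of $w$ for which exactly the terms $i=j$ and $i=j+1$ contribute to the initial form. By Lemma \ref{face}, this initial form is
\begin{equation}\label{sheet}
w^j(A+wB),
\end{equation}
where $A=\widehat p_{[0,l]}$ comes from $G_{j,s}$ and $B=\widehat p_{[l,m]}$ comes from $G_{j+1,s}$. Different pairs $(j,l)$ give different initial forms, hence different weight vectors. Where $wB\ne0$, the zero set of \eqref{sheet} is the graph $w=-A/B$.

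Take $\psi=w$. Let $p_{j,l}$ be the polynomial of degree $d-j-n$ in a sequence realizing $F_l$, with $p_{j,0}=0$. Give $G_{j,s}$ the pieces
$$
C+p_{j,l}^\eta\ \text{ on }[0,l]\quad(0\le l\le m),\qquad
-C+p_{j,m-l}^\eta\ \text{ on }[l,m]\quad(1\le l\le m).
$$
Up to a monomial factor with coefficient $1$, we have
$$
-\frac AB=\frac{C+p_{j,l}^\eta(x')}{C-p_{j+1,m-l}^\eta(x'')}\quad(l\ge1),\qquad
-\frac AB=-\frac{C}{C+p_{j+1,m}^\eta(x'')}\quad(l=0).
$$
Near the marked points, these expressions are nonzero and have positive derivative with respect to each polynomial $p$ occurring in them. By Remark \ref{shrink}, marked points of $p_{j,l}$ and $p_{j+1,m-l}$ give a critical point of $w$ on the graph, and the indices add. By Lemma \ref{glue}, the pair $(g_s,w)$ has critical points with index polynomial
$$
\sum_j(d-j)^m\sum_{l=0}^mF_lF_{m-l}+o(d^n)=d^n(H_n+o(1)).\qedhere
$$
\end{proof}

The recursions \eqref{recF} and \eqref{recH} are sensitive to their first terms, so we replace two of these by better ones. The first belongs to the circle of Shustin's constructions in two variables \cite{Sh}; we include a direct proof.

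\begin{prop}\label{F2}
$F_2=(1+t)/2$ is a function profile in two variables.
\end{prop}

\begin{proof}
Cut the triangle $\{p,q\ge0,\ p+q\le d\}$ into the strips $j\le p+q\le j+1$, and triangulate them as follows. For $j$ even, use the triangles
\begin{align*}
U_{p,q}&=((p,q),(p+1,q),(p,q+1)), && p+q=j,\\
D_{p,q}&=((p+1,q),(p,q+1),(p+1,q+1)), && p+q=j-1.
\end{align*}
For $j$ odd, use, with $q\ge1$,
\begin{align*}
U'_{p,q}&=((p,q),(p+1,q-1),(0,j+1)), && p+q=j,\\
D'_{p,q}&=((p,q),(p+1,q-1),(j,0)), && p+q=j+1.
\end{align*}
All these triangles are primitive. Choose successively strictly convex functions $\nu_j(p)$ on the rows $p+q=j$, so that the slopes of $\nu_j$ and $\nu_{j+1}$ interlace in the order in which the triangles of the strip use the edges of the two rows. For $K$ large, the heights $\nu(p,q)=K(p+q)^2+\nu_{p+q}(p)$ induce the triangulation. Hence each triangle supports an initial form of $f_s=\sum c_{p,q}s^{\nu(p,q)}x^py^q$. We take $c_{0,q}=1$ for $q$ even, and $c_{p,q}=-1$ otherwise.

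Discard the $O(d)$ triangles with $p=0$ or $q\le1$. The barycentric coordinates of the origin are
$$
\begin{array}{ll}
U:\ (j+1,\,-p,\,-q),& D:\ (q+1,\,p+1,\,-j),\\[1mm]
U':\ ((j+1)(p+1),\,-(j+1)p,\,-j),\quad& D':\ (j(q-1),\,-jq,\,j+1).
\end{array}
$$
Apply Lemma \ref{triangle}, with $\lambda=0$, to the initial form $f$ on each triangle. The types $D$ and $D'$ give saddles. The types $U$ and $U'$ give local maxima of $|f|$. For $U$ we get $x,y<0$, so $(j+1)f=-x^py^q<0$ because $p+q$ is even. For $U'$ we get $-jf=y^{j+1}>0$. So $f<0$ in both cases, and these points are local minima of $f$. The strip $j$ thus gives $j+O(1)$ minima and $j+O(1)$ saddles, and Lemma \ref{glue} concludes the proof.
\end{proof}

\begin{prop}\label{H3}
$H_3=(1+t)/2$ is a hypersurface profile in three variables.
\end{prop}

\begin{proof}
We use \eqref{layered} with $m=2$, variables $(x,y,w)$, and
$$
\psi=-xw^2 .
$$
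The layer of degree $e=d-j$ gets the following pieces:
\begin{itemize}
\item the constant $1$ on $[0,0]$ and on $[2,2]$;
\item on $[0,1]$, a polynomial $r_e$ of degree $e-2$ with simple positive roots;
\item on $[1,2]$, the polynomial $b_e=2+T_{e-2}^\eta$;
\item on $[0,2]$, the polynomial $a_e=\sum_{p+q\le e-3}\sigma^{p^2+pq+q^2}x^py^q$, with $\sigma>0$ small and fixed before $s$.
\end{itemize}
The last one is a Viro polynomial in $\sigma$, with initial forms supported on all the triangles $U_{p,q}$ and $D_{p,q}$ in its Newton polygon. We only use those with $p+q\le e-5$. For $\lambda\in\R^2$ and $(\beta,\gamma)=\lambda-(p,q)$, the barycentric coordinates of $\lambda$ are
$$
U_{p,q}:\ (1-\beta-\gamma,\ \beta,\ \gamma),\qquad D_{p,q}:\ (1-\gamma,\ 1-\beta,\ \beta+\gamma-1).
$$
The critical point of $L_\lambda a_e$ given by $U_{p,q}$ has $x$ of the sign of $\beta/(1-\beta-\gamma)$. We now examine $\psi=-xA^2/B^2$ on the three graphs \eqref{sheet}.

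\smallskip\noindent\emph{The case $l=2$.} Here $A=xy\,a_e$ and $B=y^{e-1}$. So $\frac12\log|\psi|=L_\lambda a_e$ with $\lambda=(-\frac32,e-2)$. We have $\beta<0$, $\gamma>1$ and $\beta+\gamma>1$. By Lemmas \ref{glue} and \ref{triangle}, each $D_{p,q}$ gives a saddle, and each $U_{p,q}$ gives a local maximum of $|\psi|$ with $x>0$. There $\psi<0$, so this is a local minimum of $\psi$.

\smallskip\noindent\emph{The case $l=0$.} If $e$ denotes the degree of the layer $j+1$, then $A=1$ and $B=xy\,a_e$. So $-\frac12\log|\psi|=L_\lambda a_e$ with $\lambda=(-\frac12,-1)$. We have $\beta,\gamma<0$. Each $D_{p,q}$ gives a saddle, and each $U_{p,q}$ gives a local minimum of $|\psi|$ with $x<0$. There $\psi>0$, so this is again a local minimum of $\psi$.

\smallskip\noindent\emph{The case $l=1$.} With $u=y/x$, we have $A=x\,r_e(x)$ and $B=x^{e-1}u\,b_{e-1}(u)$. For $x>0$,
$$
-\tfrac12\log(-\psi)=\Bigl[(e-\tfrac52)\log x-\log|r_e(x)|\Bigr]+\log|u\,b_{e-1}(u)| ,
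$$
and the left side has positive derivative with respect to $\psi$. For $c>0$, the second derivative of $-\log|x-c|$ with respect to $\log x$ is $cx/(x-c)^2>0$. So the bracket has a nondegenerate minimum between any two consecutive roots of $r_e$. By Remark \ref{shrink}, the last term has $e/2+O(1)$ minima and $e/2+O(1)$ maxima.

\smallskip
Each of the three cases gives $e^2/2+O(e)$ minima and $e^2/2+O(e)$ saddles. Summing over the layers and applying Lemma \ref{glue}, we get $d^3/2+O(d^2)$ points of each kind.
\end{proof}

\section{Asymptotics of Betti numbers}

\subsection{Asymptotic behaviour}

Let $f$ be a polynomial of degree at most $d$ on $\R^n$, and let $D$ be the even number in $\{d+1,d+2\}$. Put
\begin{equation}\label{proper}
f_\epsilon=f+\epsilon(1+|x|^2)^{D/2},\qquad K_\epsilon=\{f_\epsilon\le0\}.
\end{equation}
The compact sets $K_\epsilon$ increase as $\epsilon\searrow0$. They lie in $\{f<0\}$ and their interiors cover it. By Sard's theorem, there are therefore arbitrarily small $\epsilon>0$ such that $0$ is a regular value of $f_\epsilon$ and
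\begin{equation}\label{exhaust}
b_i(K_\epsilon)\ge b_i(\{f<0\})\quad\text{for all }i .
\end{equation}

\begin{lem}\label{copy}
Let $p$ be a polynomial in $n_0$ variables which is bounded below and has degree at most $d$, where $d\ge4$. If $0\le i-j<n-n_0$, then
$$
\min(\zeta_{i,n},\,2^{-n}\delta_{i,n})\ge\frac{b_j(\{p<0\})}{(d+2)^n}.
$$
\end{lem}

\begin{proof}
Write points of $\R^n$ as $(x,y,z)$ with $x\in\R^{n_0}$ and $y\in\R^{i-j+1}$. Put $f=p(x)+C(|y|^2-1)^2$, where $C>|\inf p|$. The map $(x,y,z)\mapsto(x,y/|y|,0)$ retracts $\{f<0\}$ onto $\{p<0\}\times S^{i-j}$. So $K=K_\epsilon$, chosen as above, satisfies $b_i(K)\ge b_j(\{p<0\})$. The Mayer--Vietoris sequence of $\R^n$ gives $b_i(\partial K)\ge b_i(K)$. The double of $K$ retracts onto $K$, so its $i$-th Betti number is also at least $b_i(K)$.

Rescale so that $K\subset(-1,1)^n$, and substitute $T_k$ in each variable of $f_\epsilon$. The result $\Phi$ has degree $Dk$ and a positive definite leading form. It has $0$ as a regular value, and $\{\Phi\le0\}$ consists of $k^n$ disjoint copies of $K$. A small perturbation makes its projective zero set nonsingular over $\C$ without changing the real picture. The real part of this hypersurface consists of $k^n$ copies of $\partial K$. The real part of the double cover $U^2=-\Phi$ consists of $k^n$ doubles of $K$. Now let $k\to\infty$.
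\end{proof}

Critical points can cancel in homology, but not if they lie on the same level. A sum of many copies of a polynomial has many critical points on one level.

\begin{prop}\label{power}
For $a=1,2$, let $f_a$ be a polynomial in $m$ variables of degree at most $d$, where $d\ge2$. Suppose that $f_a$ has $N_a\ge1$ marked critical points, of mean index $m\alpha_a$. Let $\theta_1,\theta_2\ge0$ have sum $1$, and assume $\alpha=\theta_1\alpha_1+\theta_2\alpha_2<1$. If $i_n\ge0$ and $i_n/n\to\alpha$, then
$$
\liminf_{n\to\infty}\ \min(\zeta_{i_n,n},\,2^{-n}\delta_{i_n,n})^{1/n}\ \ge\ \frac{(N_1^{\theta_1}N_2^{\theta_2})^{1/m}}{d+4}.
$$
\end{prop}

\begin{proof}
Apply \eqref{proper} and add a small generic linear form. We may then assume that the $f_a$ are proper Morse functions, bounded below, of degree at most $d+2$. Fix $0<\kappa<1$ and put
$$
k_a=\Bigl\lfloor\frac{\kappa\theta_an}{mN_a}\Bigr\rfloor,\qquad r_a=N_ak_a,\qquad n_0=m(r_1+r_2)=\kappa n+O(1).
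$$
Let $p$ be the sum of $r_1$ copies of $f_1$ and $r_2$ copies of $f_2$, in disjoint sets of variables. It is a proper Morse function on $\R^{n_0}$, bounded below. Consider its critical points in which each marked point of $f_a$ occurs exactly $k_a$ times among the copies of $f_a$. They all have the same value $c$ and the same index
$$
j=m(r_1\alpha_1+r_2\alpha_2)=\kappa\alpha n+O(1).
$$
Since the central multinomial coefficient is the largest, their number is
$$
M=\prod_a\frac{r_a!}{(k_a!)^{N_a}}\ge\prod_a\frac{N_a^{r_a}}{(r_a+1)^{N_a}} .
$$
Let $W_\pm=\{p<c\pm\epsilon\}$, with $\epsilon>0$ small. Morse theory and the exact sequence of the pair give
$$
M\le b_j(W_+,W_-)\le b_j(W_+)+b_{j-1}(W_-).
$$
So one of the sets $W_\pm$ has $b_{j'}\ge M/2$ for some $j'\in\{j-1,j\}$.

We have $i_n-j'=(1-\kappa)\alpha n+o(n)$, and $j'=0$ if $\alpha=0$. Hence $0\le i_n-j'<n-n_0$ for large $n$. Lemma \ref{copy} bounds the minimum in the statement from below by $M/(2(d+4)^n)$. Take $n$-th roots, let $n\to\infty$, and then let $\kappa\to1$.
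\end{proof}

\begin{prop}\label{limit}
For each $\alpha\in(0,1)$ there is a number $\rho(\alpha)$ such that $\zeta_{i_n,n}^{1/n}\to\rho(\alpha)$ whenever $i_n/n\to\alpha$. It satisfies $\rho(\alpha)=\rho(1-\alpha)$.
\end{prop}

\begin{proof}
Fix $i$ and $m$. Take hypersurfaces with $b_i(\R X_d^m)=(\zeta_{i,m}+o(1))d^m$, and let $f$ be an equation in a generic affine chart. By the Gysin sequence and the Smith--Thom inequality, removing the hyperplane at infinity changes $b_i$ by $O(d^{m-1})$. The Mayer--Vietoris sequence gives
$$
b_i(\{f=0\})\le b_i(\{f<0\})+b_i(\{f>0\}).
$$
By \eqref{exhaust} and the Morse inequalities, some polynomial of degree at most $d+2$ has at least $(\zeta_{i,m}/2-o(1))d^m$ critical points of index $i$. Also, $\sum_{b=1}^mT_d(x_b)$ has $(2^{-m}+o(1))d^m$ critical points of index $0$, and the same holds for index $m$.

Let $i_m/m\to\alpha$ and $i'_n/n\to\alpha$. For each $m$, write $\alpha=(1-\theta_m)\,i_m/m+\theta_m\varepsilon_m$ with $\varepsilon_m\in\{0,1\}$ and $0\le\theta_m\to0$. If $\zeta_{i_m,m}>0$, apply Proposition \ref{power} to the two polynomials above and let $d\to\infty$. As $\zeta_{i_m,m}\le1$, this gives
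$$
\liminf_{n\to\infty}\zeta_{i'_n,n}^{1/n}\ge2^{-\theta_m}(\zeta_{i_m,m}/2)^{1/m},
$$
which is also true if $\zeta_{i_m,m}=0$. So the lower limit along any sequence is at least the upper limit along any other. The symmetry follows from Poincar\'e duality, which gives $\zeta_{i,n}=\zeta_{n-1-i,n}$.
\end{proof}

\subsection{Estimates of $\zeta_{i,n}$ and $\delta_{i,n}$}

From now on, $F_0=H_1=1$ and $F_1=F_2=H_2=H_3=(1+t)/2$. We define $F_n$ by \eqref{recF} for $n\ge3$, and $H_n$ by \eqref{recH} for $n\ge4$. Note that $H_2$ is also given by \eqref{recH}. By Section 2 and induction, all $F_n$ are function profiles and all $H_n$ are hypersurface profiles. Let $a_n=F_n'(1)$ and $h_n=H_n'(1)$ be their mean indices. Table 1 lists the first values.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$&1&2&3&4&5\\ \hline
$a_n$&$1/2$&$1/2$&$7/8$&$17/16$&$319/256$\\ \hline
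$h_n$&$0$&$1/2$&$1/2$&$15/16$&$47/40$\\ \hline
$F_n(0)$&$1/2$&$1/2$&$11/32$&$35/128$&$455/2048$\\ \hline
$H_n(0)$&$1$&$1/2$&$1/2$&$19/64$&$73/320$\\ \hline
\end{tabular}

\medskip
{\sc Table 1.}
\end{center}

\begin{prop}\label{mean}
$\displaystyle\limsup_{n\to\infty}\frac{a_n}n\le\frac{197}{384}-\frac{\log2}2<\frac16$.
\end{prop}

\begin{proof}
Differentiating \eqref{recF} and \eqref{recH} at $t=1$ gives
$$
a_n=\sum_{l=1}^{n-1}2^{-l}(h_l+a_{n-l})+n2^{-n}\quad(n\ge3),\qquad
h_n=\frac2n\sum_{l=1}^{n-1}a_l\quad(n\ge4).
$$
Subtracting the formula for $a_n$ from twice the formula for $a_{n+1}$, we get
\begin{equation}\label{increment}
2(a_{n+1}-a_n)=\sum_{l=1}^n2^{-l}h_l+2^{-n}(h_n+1)\qquad(n\ge3).
\end{equation}
Put $\bar h_l=h_l$ for $l\le3$, and $\bar h_l=\frac{3l+7}{16}-\frac1l$ for $l\ge4$. Let $u_n$ be the right side of \eqref{increment} with $\bar h$ in place of $h$. Then $u_3=\frac38$, and
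$$
u_{n+1}-u_n=2^{-n}\bigl(\bar h_{n+1}-\bar h_n-\tfrac12\bigr)<0\qquad(n\ge3).
$$

We claim that $a_n\le(3n+5)/16$ for all $n\ge1$. This holds for $n\le3$, with $\frac3{16}$ to spare for $n=2$. Suppose that it holds up to some $n\ge3$. Then, for $4\le l\le n$,
$$
h_l\le\frac2l\Bigl(\sum_{i=1}^{l-1}\frac{3i+5}{16}-\frac3{16}\Bigr)=\bar h_l .
$$
So $a_{n+1}-a_n\le u_n/2\le\frac3{16}$. This proves the claim, and also the inequality $a_{n+1}-a_n\le u_n/2$ for all $n\ge3$. Finally,
$$
\lim u_n=\sum_{l\ge1}2^{-l}\bar h_l=\frac3{16}+\frac{11}{64}-\Bigl(\log2-\frac23\Bigr)=\frac{197}{192}-\log2 .
$$
This is less than $\frac13$, because $\log2>0.693>\frac{133}{192}$.
\end{proof}

\begin{thm}\label{main}
We have $\rho(\alpha)=1$ for $\frac16\le\alpha\le\frac56$. More precisely, for every $\epsilon\in(0,1)$ and all sufficiently large $n$,
$$
(1-\epsilon)^n\le\zeta_{i,n}\le1,\qquad(1-\epsilon)^n\le2^{-n}\delta_{i,n}\le1
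\qquad\text{for all }\ \frac n6\le i\le\frac{5n}6 .
$$
\end{thm}

\begin{proof}
The upper bounds are the Smith--Thom bounds. By Proposition \ref{mean}, there is an $m$ with $a_m<m/6$. For large $d$, the profile $F_m$ gives a polynomial $f$ in $m$ variables, of degree at most $d$, with $N=(1+o(1))d^m$ marked critical points of mean index $m\alpha_1<m/6$. For $-f$, the same points have mean index $m(1-\alpha_1)$. Every $\alpha\in[\frac16,\frac56]$ is a convex combination of $\alpha_1$ and $1-\alpha_1$. So, for $i_n/n\to\alpha$, Proposition \ref{power} applied to $f$ and $-f$ gives
$$
\liminf_{n\to\infty}\ \min(\zeta_{i_n,n},\,2^{-n}\delta_{i_n,n})^{1/n}\ge\frac{N^{1/m}}{d+4}.
$$
The right side tends to $1$ as $d\to\infty$. Uniformity in $i$ follows from the compactness of $[\frac16,\frac56]$.
\end{proof}

The same polynomials give a bound for the remaining indices.

\begin{thm}\label{outside}
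If $i_n\ge0$ and $i_n/n\to\alpha\in[0,\frac16]$, then
$$
\liminf_{n\to\infty}\ \min(\zeta_{i_n,n},\,2^{-n}\delta_{i_n,n})^{1/n}\ge(4/5)^{1-6\alpha}.
$$
\end{thm}

\begin{proof}
By \eqref{recF}, $F_m(0)\ge\sum_{l=1}^52^{-l}H_l(0)F_{m-l}(0)$ for $m\ge6$. Table 1 gives $\sum_{l=1}^5H_l(0)(5/8)^l=1.009\ldots>1$. By induction, $F_m(0)\ge c\,(4/5)^m$ for some $c>0$ and all $m\ge1$.

For large $m$, take $f$, $N$ and $\alpha_1\in(0,\frac16)$ as in the previous proof. Let $N_0\le N$ be the number of marked minima. If $\alpha\ge\alpha_1$, apply Proposition \ref{power} to $f$ and $-f$. Otherwise apply it to $f$ with all $N$ points marked and to $f$ with only the minima marked, taking $\theta_1=\alpha/\alpha_1\ge6\alpha$. In both cases the lower limit is at least $(N^{6\alpha}N_0^{1-6\alpha})^{1/m}/(d+4)$. This tends to $F_m(0)^{(1-6\alpha)/m}$ as $d\to\infty$. Now let $m\to\infty$.
\end{proof}

\medskip
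\noindent{\bf Concluding remarks.}
\medskip

{\bf 1.} Suppose that the profiles $H_l$ in \eqref{recF} were symmetric, as Poincar\'e polynomials of closed manifolds are. Then $h_l=(l-1)/2$, and \eqref{increment} would give $a_n/n\to\frac14$. The passage from $\frac14$ to $\frac16$ is entirely due to the asymmetric profiles of Propositions \ref{layers} and \ref{H3}.
\medskip

{\bf 2.} We do not know whether $\rho(\alpha)=1$ for all $\alpha\in(0,1)$. By Proposition \ref{power}, it would be enough to find function profiles in $n$ variables with mean index $o(n)$. The recursion \eqref{recF} alone cannot produce them. Indeed, minima and maxima alternate along a curve, which forces $h_2=\frac12$ and keeps the right side of \eqref{increment} above $\frac18$. Our results concern large $n$, and they do not improve the bounds of \cite{Br} for surfaces.

\end{document}
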